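\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\att}{(\cdot,t)}
\newcommand{\R}{\mathbb R}
\newcommand{\gb}{\bar\gamma}
\newcommand{\kb}{\bar k}

\title[A Direct Type I Estimate for CSF with Convex Projections]
{A Direct Type I Estimate for Curve Shortening Flow with Convex Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Qi Sun: Curve Shortening flow in
$\R^n$ contracts every closed curve with a one-to-one convex projection to a
round point, at the Type~I rate.

The Type~I bound comes from two applications of the maximum principle, one to
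Hamilton's isoperimetric ratio for chords of the projection and one to a
quotient of Tso's type. No Type~II blow-up is analyzed, and contraction to a
point is a conclusion of the argument instead of an input. The Sturmian theorem
shows that the limit circle is unique.
\end{abstract}
\maketitle

\section{Introduction}
A smooth family of closed immersed curves $\gamma:S^1\times[0,T)\to\R^n$,
$n\geq2$, moves by Curve Shortening flow (CSF) if
\begin{equation}
    \gamma_t=\gamma_{ss}.
\end{equation}
Here $u\in S^1=\R/2\pi\mathbb Z$ is the parameter and
$\partial_s=|\gamma_u|^{-1}\partial_u$. We write $k=|\gamma_{ss}|$ for the
curvature and $\gamma_0=\gamma(\cdot,0)$ for the initial curve. The time $T$ is
always taken to be maximal.

\subsection{Background}
In the plane, CSF contracts convex curves to round points by the theorem of
Gage and Hamilton \cite{GH86}, and it does the same to all embedded closed
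curves by the theorem of Grayson \cite{Gra87}. In higher codimension
embeddedness can be lost \cite{Alt91}, but convexity of a projection survives.
After work of H\"attenschweiler \cite{Hat15} and Minar\v{c}\'{\i}k and
Bene\v{s} \cite{MB20}, Sun \cite{Sun24} proved that curves with a one-to-one
convex projection shrink to points. He then showed that these points are round,
first under a symmetry assumption \cite{Sun25a} and then in general
\cite{Sun25b}.

We know of two proofs of the general result. Sun's proof starts from
\cite{Sun24} and supposes that the singularity is of Type~II. The tangent flows
are then double lines. A barrier shows that they are not unique, while an
Allard--Almgren iteration shows that they are. In the remaining Type~I case,
the limit is unique by a theorem of Schulze \cite{Sch14}, which rests on the
\L{}ojasiewicz--Simon inequality.

The second proof is due to Hu and Ma \cite{HM26}, who treat the projection as a
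planar flow with a weight bounded above and below. By barrier arguments they
confine the rescaled projection to an annulus. They go on to use interior
Nash and Schauder estimates, a lower curvature bound, the dissipation of total
curvature and an isoperimetric argument. Their work also gives an exponential
rate of convergence and covers pseudo-Euclidean spaces. We do not address
either of these.

\subsection{Notation}
We write $P:\R^n\to\R^2\times\{0\}$ for the orthogonal projection to the
$xy$-plane, and we call vectors in this plane \emph{horizontal}. The projection
curve is $\gb=P\circ\gamma=(x,y)$. Its arc-length and curvature are $\bar s$ and
$\kb$. The letter $C$ stands for positive constants that depend only on
$\gamma_0$ and may change from line to line.

\begin{defi}
A smooth immersion $\gamma_0:S^1\to\R^n$ has a \emph{one-to-one convex
projection} if $P\circ\gamma_0$ is injective and its image bounds a convex
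region.
\end{defi}
The projection is allowed to have corners and straight segments.

\begin{defi}
The singularity at time $T$ is of \emph{Type~I} if $(T-t)k^2$ is bounded on
$S^1\times[0,T)$. The flow becomes \emph{asymptotically circular} if it shrinks
to a point $q$ and, as $t\to T$, the curves $(\gamma\att-q)/\sqrt{2T-2t}$
converge in $C^\infty$, up to reparameterization, to a unit circle in a fixed
$2$-plane, traversed once.
\end{defi}

\subsection{Main result}
Our purpose is to give a simpler proof of the following theorem.
\begin{thm}[Sun \cite{Sun25b}]\label{thm:main}
Let $\gamma_0:S^1\to\R^n$ be a smooth immersion with a one-to-one convex
projection. Then the CSF starting from $\gamma_0$ has a Type~I singularity at
time $T$ and becomes asymptotically circular.
\end{thm}
Only the classical results listed in \S\ref{sec:known} and elementary facts on
convex sets are used without proof. In particular, no result of
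\cite{Sun24,Sun25a,Sun25b,HM26} is assumed.

\subsection{Strategy of the proof}
The projection curve is convex and moves inward with speed between $\delta\kb$
and $\kb$, for some $\delta>0$. This is due to Sun \cite{Sun24}, and we include
a brief proof. The main task is to show that the projection cannot become long
and thin.

Suppose that a chord of length $Y$ cuts the region enclosed by $\gb$ into parts
of areas $a$ and $b$. We prove that
\begin{equation}\label{eq:ratio}
    Y^2\Big(\frac1a+\frac1b\Big)>\epsilon
\end{equation}
is preserved when $\epsilon$ is small. At a first point of equality, diffusion
decreases $Y^2$ at a rate of at most $\epsilon^2/2$, whereas the loss of area
decreases $\epsilon ab/(a+b)$ at a rate of at least $3\epsilon\delta/2$. The
first rate is quadratic in $\epsilon$ and the second is linear, so it does not
matter that the speed is known only up to a bounded factor.

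By \eqref{eq:ratio}, the diameter $D$ of the projection is comparable to its
inradius. A second application of the maximum principle, on the space curve
itself, turns this into $kD\leq C$. Both contraction to a point and the Type~I
bound follow at once. The rescaled curves then subconverge to circles by
Huisken's argument, and counting critical points of height functions shows that
all these circles lie in one plane.

The ratio in \eqref{eq:ratio} was introduced by Hamilton \cite{Ham95} for planar
CSF; see \cite{Zhu98,AB11} for later developments. The curvature estimate adapts
a device of Tso \cite{Tso85}, combined with a bound on the ratio of radii as in
\cite{And94}. The inequality $Y_t\geq Y_{xx}$ and the estimate of area loss by
turning angle both occur in \cite{Sun25b}, where they serve the non-uniqueness
and the uniqueness argument respectively. That two-sided bounds on the weight
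suffice to control the shape of the projection was shown, by another method, in
\cite[Theorem 1.1]{HM26}. Our contribution is the observation that Hamilton's
ratio tolerates such a weight and that Tso's device then bounds the full
curvature in $\R^n$.

\subsection{Outline of the paper}
The classical tools are collected in \S\ref{sec:known}. In
\S\ref{sec:convex} we derive the basic properties of the projection. The
estimate \eqref{eq:ratio} is proved in \S\ref{sec:chord}, the Type~I bound in
\S\ref{sec:typeI}, and convergence to a circle in \S\ref{sec:circle}.

\section{Known results}\label{sec:known}
The first proposition is the basic theory of the flow. See \cite{AG92,Alt91},
and \cite{AB10,Smo12} for arbitrary codimension.
\begin{prop}\label{prop:basic}
For CSF of closed curves in $\R^n$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\partial_t\partial_s=\partial_s\partial_t+k^2\partial_s$. In particular,
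\begin{equation}\label{eq:tangent}
    (\gamma_s)_t=\gamma_{sss}+k^2\gamma_s.
\end{equation}
\item $T$ is finite, and $k$ is unbounded on $S^1\times[0,T)$.
\item If $k\leq\Lambda$ on $S^1\times[0,t]$ and $t\geq\Lambda^{-2}$, then
$|\partial_s^m\gamma\att|\leq C(m,n)\Lambda^{m-1}$ for every $m\geq1$.
\end{enumerate}
\end{prop}

\begin{prop}[Sturmian theorem \cite{Mat82,Ang88}]\label{prop:sturm}
Let $f$ be a smooth solution of $f_t=\alpha f_{uu}+\beta f_u+\eta f$ on
$S^1\times[t_0,T)$, with smooth coefficients, $\alpha>0$ and
$f(\cdot,t_0)\not\equiv0$. The number of sign changes of $f\att$ around $S^1$
is non-increasing on $[t_0,T)$. For $t>t_0$ the number $z(t)$ of zeros of
$f\att$ is finite and non-increasing. If $f\att$ has a multiple zero, then
$z(t')>z(t'')$ whenever $t_0<t'<t<t''$.
\end{prop}

The \emph{rescaled CSF} is
\begin{equation}\label{eq:rescaled}
    \Gamma(u,\tau)=\frac{\gamma(u,t)}{\sqrt{2T-2t}},\qquad
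    \tau=-\frac12\log(T-t).
\end{equation}
It satisfies $\Gamma_\tau=\Gamma_{\sigma\sigma}+\Gamma$, where $\sigma$ is its
arc-length. We put $\Gamma^\perp=\Gamma-(\Gamma\cdot\Gamma_\sigma)\Gamma_\sigma$.

\begin{prop}[Monotonicity formula \cite{Hui90}; see also \cite{Smo12}]
\label{prop:huisken}
In any codimension,
\[
\frac{d}{d\tau}\int e^{-|\Gamma|^2/2}\,d\sigma=-E(\tau),\qquad
E(\tau):=\int|\Gamma_{\sigma\sigma}+\Gamma^\perp|^2e^{-|\Gamma|^2/2}\,d\sigma.
\]
\end{prop}

\begin{prop}[Abresch--Langer \cite{AL86}]\label{prop:AL}
The only simple closed plane curve with $\Gamma_{\sigma\sigma}+\Gamma^\perp=0$
is the unit circle centered at the origin.
\end{prop}

We also recall an elementary fact. On a closed immersed plane curve with nowhere
vanishing curvature, the tangent angle is strictly monotone. A nonzero linear
function therefore has exactly $2|\omega|$ critical points on the curve, all
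nondegenerate, where $\omega$ is the rotation index. If $|\omega|=1$, the curve
is simple and strictly convex.

\section{Geometry of CSF with convex projections}\label{sec:convex}
From now on $\gamma_0$ has a one-to-one convex projection.
Lemma~\ref{lem:convex} and Corollary~\ref{cor:slope} below are
\cite[Theorem 1.5(a) and Corollary 5.8]{Sun24}, and the use of height functions
follows that paper. Lemma~\ref{lem:planes} is a soft version of Sun's
three-point condition and of the inclination estimates in \cite{HM26}.

\subsection{Height functions}
\begin{defi}
Let $G(t)$ be the set of vectors $v\in\R^n$ such that $v\cdot\gamma_s\att$ has
exactly two zeros, both simple.
\end{defi}
Having exactly two zeros, both simple, is a $C^1$-open condition, so $G(t)$ is
open in $\R^n$. By the definition of a simple zero,
\begin{equation}\label{eq:notnormal}
\text{no $v\in G(t)$ is orthogonal to both $\gamma_s(u,t)$ and
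$\gamma_{ss}(u,t)$ at any $u$.}
\end{equation}

\begin{lem}\label{lem:G}
If $0\leq t_0<t<T$, then $G(t)$ contains $G(t_0)$ and all nonzero horizontal
vectors.
\end{lem}
\begin{proof}
By \eqref{eq:tangent}, the function $f=v\cdot\gamma_s$ solves
$f_t=f_{ss}+k^2f$, so Proposition~\ref{prop:sturm} applies. Suppose that
$f(\cdot,t_0)$ changes sign exactly twice. The times in $(t_0,T)$ at which $f$
has a multiple zero are isolated. At any other time every zero is a sign change,
so $z(t)\leq2$. Also $z(t)\geq2$, because $v\cdot\gamma$ has a maximum and a
minimum. Thus $z$ never drops, there are no multiple zeros, and $v\in G(t)$ for
all $t>t_0$.

This applies to every $v\in G(t_0)$. With $t_0=0$, it also applies to every
nonzero horizontal $v$. Indeed, $v\cdot\gamma_0=v\cdot P\gamma_0$ is not
constant, and by convexity it is monotone on each of the two arcs joining a
minimum point to a maximum point.
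\end{proof}

\begin{lem}\label{lem:convex}
For $t>0$ the vectors $\gb_s$ and $\gb_{ss}$ are linearly independent, and
$\gb\att$ is a smooth embedded convex curve with nowhere vanishing curvature.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:G} and \eqref{eq:notnormal}, no nonzero horizontal vector is
orthogonal to both $\gb_s$ and $\gb_{ss}$. So they are independent, and $\gb\att$
is immersed with $\kb\neq0$. The function $x$ has exactly two critical points, so
the rotation index is $\pm1$.
\end{proof}

\subsection{Osculating planes}
By Lemma~\ref{lem:convex}, for $t>0$ we have $k>0$, and the \emph{osculating
plane}
\[
O(u,t)=\operatorname{span}\{\gamma_s(u,t),\gamma_{ss}(u,t)\}
\]
is a $2$-dimensional linear subspace. The next lemma will be used twice: to
bound the slope of the curve, and to keep the limit circle from rotating.

\begin{lem}\label{lem:planes}
Let $t_j\geq t_0>0$, and suppose that the planes $O(u_j,t_j)$ converge to a
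plane $\Pi$. Then no vector in $G(t_0)$ is orthogonal to $\Pi$.
\end{lem}
\begin{proof}
Suppose that $v\in G(t_0)$ is orthogonal to $\Pi$. Let $v_j$ be the component of
$v$ orthogonal to $O(u_j,t_j)$. Then $v_j\to v$. Since $G(t_0)$ is open,
$v_j\in G(t_0)\subset G(t_j)$ for large $j$. This contradicts
\eqref{eq:notnormal}.
\end{proof}

\begin{cor}\label{cor:slope}
For each $t_0\in(0,T)$ there is $\delta>0$ such that $c:=|\gb_s|^2\geq\delta$ on
$S^1\times[t_0,T)$.
\end{cor}
\begin{proof}
Otherwise there is a sequence $(u_j,t_j)$ with $t_j\geq t_0$ along which
$\gamma_s$ converges to a unit vector $\xi$ with $P\xi=0$, and $O(u_j,t_j)$
converges to a plane $\Pi$ containing $\xi$. Then $\dim P\Pi\leq1$. So some
nonzero horizontal vector is orthogonal to $P\Pi$, and hence to $\Pi$. This
contradicts Lemmas~\ref{lem:G} and~\ref{lem:planes}.
\end{proof}

\subsection{Motion of the projection curve}
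Theorem~\ref{thm:main} concerns only times near $T$. We therefore restart the
flow at time $T/2$, so that the conclusions of Lemma~\ref{lem:convex} and
Corollary~\ref{cor:slope} hold on all of $[0,T)$. We orient $S^1$ so that $\gb$
runs counterclockwise.

Let $\Omega(t)$ be the compact convex region bounded by $\gb\att$. Let $A(t)$,
$D(t)$ and $r(t)$ be its area, diameter and inradius. Since $\gb_t=\gb_{ss}$ and
$\partial_s=\sqrt c\,\partial_{\bar s}$, the inward normal speed of
$\partial\Omega(t)$ is
\begin{equation}\label{eq:speed}
    V=c\,\kb,\qquad \delta\leq c\leq1.
\end{equation}
Hence the regions $\Omega(t)$ decrease with $t$, and $A'=-\int c\,\kb\,d\bar s$
satisfies
\begin{equation}\label{eq:area}
    -2\pi\leq A'\leq-2\pi\delta.
\end{equation}

\section{A lower bound for chords}\label{sec:chord}
In this section we use only that $\partial\Omega(t)$ is a smooth family of
embedded curves with $\kb>0$ satisfying \eqref{eq:speed}. A \emph{chord} is a
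segment joining two distinct points of $\partial\Omega(t)$.

\begin{prop}\label{prop:chord}
There is $\epsilon>0$ with the following property. If $t\in[0,T)$ and a chord of
length $Y$ cuts $\Omega(t)$ into parts of areas $a$ and $b$, then
\[
    g:=Y^2-\epsilon\,\frac{ab}{a+b}>0.
\]
\end{prop}
\begin{proof}
We will use that $a+b=A$, and that $ab/A$ is bounded above both by $A/4$ and by
$\min\{a,b\}$.

\textbf{Step 1: short chords and the choice of $\epsilon$.}
Fix $t_1<T$. The curves $\gb\att$, $t\in[0,t_1]$, form a compact family of smooth
embeddings. So there is $\ell(t_1)>0$ such that, at these times, the ends of any
chord with $Y\leq\ell(t_1)$ are joined by an arc of length at most $2Y$. This
arc lies in a disc of radius $Y$, and so does its convex hull, which is one of
the two parts of $\Omega(t)$. Hence $ab/A\leq\pi Y^2$ for such chords. We choose
\[
    \epsilon=\min\Big\{\frac14,\ \delta,\ \frac{\ell(0)^2}{A(0)}\Big\}.
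\]
Then $g>0$ whenever $t\leq t_1$ and $Y\leq\ell(t_1)$. Moreover, $g>0$ for all
chords at $t=0$.

Suppose that $g\leq0$ for some chord at some time $t_1$. The chords with
$t\leq t_1$ and $Y\geq\ell(t_1)$ form a compact set. So there is a first time
$t_*>0$ at which $g=0$ for some chord, and $g\geq0$ for all chords up to that
time. We rotate the $xy$-plane so that this chord lies on the line $x=x_*$.

\textbf{Step 2: evolution of parallel chords.}
By strict convexity, the line $x=x_*$ meets $\partial\Omega(t_*)$ transversally.
For $(x,t)$ near $(x_*,t_*)$ the boundary thus consists of two smooth graphs
$y^-(x,t)<y^+(x,t)$. Put $Y=y^+-y^-$. Let $a(x,t)$ and $b(x,t)$ be the areas to
the left and to the right of the chord at $x$, so that $a_x=Y=-b_x$.

By \eqref{eq:speed},
\[
    y^\pm_t=\frac{c}{1+(y^\pm_x)^2}\,y^\pm_{xx},
\]
where $c$ is evaluated on the branch in question. Both coefficients lie in
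$(0,1]$, and $y^+_{xx}<0<y^-_{xx}$. Therefore
\begin{equation}\label{eq:Y}
    Y_t\geq Y_{xx}.
\end{equation}
Along the arcs to the left and to the right of the chord, the tangent turns
through the angles $\pi\mp(\arctan y^+_x-\arctan y^-_x)$. Both are at least
$\pi-|Y_x|$. Since $-a_t$ and $-b_t$ are the integrals of $c\,\kb\,d\bar s$ over
these arcs,
\begin{equation}\label{eq:ab}
    a_t,\ b_t\leq-\delta\,(\pi-|Y_x|).
\end{equation}

\textbf{Step 3: the maximum principle.}
We regard $g$ as a function of $(x,t)$. At $(x_*,t_*)$ we have $g=g_x=0$,
$g_{xx}\geq0$ and $g_t\leq0$. In the formula
\[
    g_x=Y\Big(2Y_x-\epsilon\,\frac{b-a}{A}\Big)
\]
the bracket must vanish at this point. So there $|Y_x|\leq\epsilon/2\leq1/8$, and
\[
    0\leq g_{xx}=2YY_{xx}+\frac{2\epsilon Y^2}{A}.
\]
Since $g=0$, we have $Y^2\leq\epsilon A/4$. Now \eqref{eq:Y} and \eqref{eq:ab}
give
\[
    2YY_t\geq2YY_{xx}\geq-\frac{\epsilon^2}{2},\qquad a_t,\ b_t\leq-3\delta.
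\]
Using $a^2+b^2\geq A^2/2$ and $\epsilon\leq\delta$, we obtain
\[
    g_t=2YY_t-\epsilon\,\frac{b^2a_t+a^2b_t}{A^2}
    \geq-\frac{\epsilon^2}{2}+\frac{3\epsilon\delta}{2}>0.
\]
This contradicts $g_t\leq0$.
\end{proof}

\begin{cor}\label{cor:shape}
For all $t\in[0,T)$ we have $A\leq D^2\leq CA$ and $D\leq Cr$.
\end{cor}
\begin{proof}
The first inequality holds because $\Omega(t)$ lies in a square of side $D$.
Choose a diameter of $\Omega(t)$, and take the chord perpendicular to it that
bisects the area. By Proposition~\ref{prop:chord}, its length satisfies
$Y^2\geq\epsilon A/4$. Joining this chord to the two ends of the diameter gives
two triangles in $\Omega(t)$ with disjoint interiors and total area $YD/2$. Hence
\[
    D^2\leq\frac{4A^2}{Y^2}\leq\frac{16}{\epsilon}A.
\]
A convex region of perimeter $\bar L$ satisfies $A\leq r\bar L$ and
$\bar L\leq\pi D$. So $D^2\leq16\pi rD/\epsilon$.
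\end{proof}

\section{The Type I estimate}\label{sec:typeI}
We write $\Box=\partial_t-\partial_s^2$, and $\xi\times\zeta$ for the determinant
of two horizontal vectors.

\begin{lem}\label{lem:evolution}
Fix a point $p$ in the $xy$-plane and let $w=(\gb-p)\times\gb_s$. Then
\[
    \Box k\leq k^3,\qquad \Box w\geq k^2w-2k.
\]
\end{lem}
\begin{proof}
Recall that $k>0$. Proposition~\ref{prop:basic}(a) gives
$\Box\gamma_{ss}=2k^2\gamma_{ss}+(k^2)_s\gamma_s$. Taking the inner product with
$\gamma_{ss}$, we find
\[
    k\,\Box k=2k^4+k_s^2-|\gamma_{sss}|^2.
\]
The components of $\gamma_{sss}$ along the orthonormal vectors $\gamma_s$ and
$\gamma_{ss}/k$ are $-k^2$ and $k_s$. So $|\gamma_{sss}|^2\geq k^4+k_s^2$, which
proves the first inequality.

Since $\Box\gb=0$ and $\Box\gb_s=k^2\gb_s$, the product rule gives
\[
    \Box w=k^2w-2\,\gb_s\times\gb_{ss}.
\]
The second inequality follows from $|\gb_s|\leq1$ and $|\gb_{ss}|\leq k$.
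\end{proof}

\begin{prop}\label{prop:tso}
We have $kD\leq C$ on $S^1\times[0,T)$.
\end{prop}
\begin{proof}
Fix $t_1\in(0,T)$. Let $p$ be the center of a largest disc in $\Omega(t_1)$, and
put $\rho=\frac12\sqrt\delta\,r(t_1)$. For $t\leq t_1$ this disc lies in
$\Omega(t)$, and $w$ equals $\sqrt c$ times the distance from $p$ to the tangent
line of $\gb$. Hence
\[
    2\rho\leq w\att\leq D(t)\qquad\text{for }t\in[0,t_1].
\]
Consider a point of $S^1\times[0,t_1]$ at which
\[
    Q=\frac{k}{w-\rho}
\]
is largest. If it has $t>0$, then $Q_s=0$ and $\Box Q\geq0$ there. By
Lemma~\ref{lem:evolution} and the identity $k^3=Qk^2(w-\rho)$,
\[
    0\leq(w-\rho)\,\Box Q=\Box k-Q\,\Box w
    \leq k^3-Q(k^2w-2k)=Qk\,(2-\rho k).
\]
So $k\leq2/\rho$ at this point, and $\max Q\leq2/\rho^2$. If the point has $t=0$,
then $\max Q\leq\max k(\cdot,0)/\rho$. Since $\rho\leq D(0)$, in both cases
$Q\leq C/\rho^2$ with $C$ independent of $t_1$. By Corollary~\ref{cor:shape},
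\[
    k(\cdot,t_1)\leq D(t_1)\max Q\leq\frac{C\,D(t_1)}{r(t_1)^2}
    \leq\frac{C}{D(t_1)}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:typeI}
Let $L(t)$ be the length of $\gamma\att$. There is a point $q\in\R^n$ such that
\[
    k\leq\frac{C}{\sqrt{T-t}},\qquad
    \frac1C\leq\frac{L(t)}{\sqrt{T-t}}\leq C,\qquad
    |\gamma-q|\leq C\sqrt{T-t}.
\]
In particular, the flow shrinks to $q$ and the singularity is of Type~I.
\end{cor}
\begin{proof}
The curvature is unbounded and $D$ is non-increasing, so
Proposition~\ref{prop:tso} forces $D\to0$ as $t\to T$. Then $A\to0$, and
integrating \eqref{eq:area} gives $2\pi\delta(T-t)\leq A\leq2\pi(T-t)$. By
Corollary~\ref{cor:shape}, $D$ is comparable to $\sqrt{T-t}$. The bound on $k$
now follows from Proposition~\ref{prop:tso}. The bounds on $L$ follow from
\[
    2D\leq\bar L\leq L\leq\delta^{-1/2}\bar L\leq\pi\delta^{-1/2}D.
\]
Since $|\gamma_t|=k\leq C/\sqrt{T-t}$, each $\gamma(u,t)$ has a limit as $t\to T$
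and lies within $C\sqrt{T-t}$ of it. The limit does not depend on $u$, because
$L\to0$.
\end{proof}

\section{Asymptotic circularity}\label{sec:circle}
We move $q$ to the origin and consider the rescaled CSF \eqref{eq:rescaled}.
Apply Corollary~\ref{cor:typeI}, and Proposition~\ref{prop:basic}(c) with
$\Lambda=C/\sqrt{T-t}$. They show that $\Gamma$ and each of its derivatives
$\partial_\sigma^m\Gamma$ are bounded uniformly in $\tau$, and that the length of
$\Gamma(\cdot,\tau)$ stays between two positive constants.

When taking limits, we parameterize $\Gamma(\cdot,\tau)$ over $S^1$ with constant
speed, keeping the orientation and starting from the maximum point of $x$. By the
Arzel\`a--Ascoli theorem, every sequence $\tau_j\to\infty$ then has a subsequence
along which $\Gamma(\cdot,\tau_j)$ converges in $C^\infty$ to a closed immersed
curve. We call any such curve a \emph{limit curve}.

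\begin{lem}\label{lem:limit}
Every limit curve is the unit circle of a $2$-dimensional linear subspace $\Pi$,
traversed once. No vector in $\bigcup_{0<t<T}G(t)$ is orthogonal to $\Pi$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:huisken}, the function $E\geq0$ is integrable in $\tau$.
Its derivative is bounded, by the equation
$\Gamma_\tau=\Gamma_{\sigma\sigma}+\Gamma$ and the bounds above. Hence
$E(\tau)\to0$, and a limit curve $X=\lim\Gamma(\cdot,\tau_j)$ satisfies
\[
    X_{\sigma\sigma}=-X^\perp=(X\cdot X_\sigma)X_\sigma-X.
\]
For any $v\in\R^n$, the function $h=v\cdot X$ solves the linear equation
$h''=(X\cdot X_\sigma)h'-h$. If $h$ and $h'$ vanish at one point, then
$h\equiv0$. So, for every $\sigma_0$, the whole curve lies in the span of
$X(\sigma_0)$ and $X_\sigma(\sigma_0)$. A closed immersed curve cannot lie in a
line. Thus $X$ spans a $2$-plane $\Pi$, and $X_{\sigma\sigma}=-X^\perp$ never
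vanishes.

Rescaling does not change osculating planes, so those of $\gamma$ at the times
corresponding to $\tau_j$ converge to $\Pi$. These times tend to $T$, and the
second assertion follows from Lemma~\ref{lem:planes}.

In particular, $x$ is a nonzero linear function on $\Pi$. It has $2|\omega|$
nondegenerate critical points on $X$, where $\omega\neq0$ is the rotation index
of $X$ in $\Pi$. They persist on $\Gamma(\cdot,\tau_j)$ for large $j$, where $x$
has only two critical points. So $|\omega|=1$ and $X$ is simple. By
Proposition~\ref{prop:AL}, it is the unit circle of $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:typeI} and Lemma~\ref{lem:limit}, it remains to show that
there is only one limit curve.

Suppose that two limit curves lie in different planes $\Pi$ and $\Pi'$. Choose a
vector $v$ that is orthogonal to $\Pi'$ but not to $\Pi$. On the unit circle of
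$\Pi$, the height function in the direction $v$ has exactly two critical points,
both nondegenerate. The same is true on every curve that is sufficiently
$C^2$-close to this circle. Hence $v\in G(t)$ for some $t\in(0,T)$. This
contradicts Lemma~\ref{lem:limit} for $\Pi'$.

So all limit curves trace the unit circle of a single plane $\Pi$. No nonzero
horizontal vector is orthogonal to $\Pi$, so $P|_\Pi$ is an isomorphism. Each
limit curve has constant speed, starts from the unique maximum point of $x$ on
the circle, and has a counterclockwise projection. These properties determine it
as a map on $S^1$. Therefore $\Gamma(\cdot,\tau)$ converges to this map in
$C^\infty$ as $\tau\to\infty$.
\end{proof}

\end{document}
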